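\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\fix}{\mathrm{Fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Recognizing orientation reversing involutions]{Recognizing orientation reversing involutions along a single geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa and Parlier proved that a compact Riemann surface of genus $g\geq 2$ is real if and only if some family of disjoint simple closed geodesics meets each geodesic of a partition at least twice, always perpendicularly. We show that one geodesic and half of these $6g-6$ right angles suffice: a surface is real if and only if some simple closed geodesic meets each geodesic of a partition at most twice, and at least once perpendicularly. It is even enough that on no geodesic of the partition the angles are all acute or all obtuse. We deduce a characterization of all orientation reversing involutions, with or without fixed points, by $3g-3$ equalities of lengths. None of these $3g-3$ conditions can be omitted. For $g\geq3$ we also show that the angle criterion fails for every configuration with more than two crossings on some geodesic, and that right angles cannot detect involutions without fixed points.
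\end{abstract}

\maketitle

\section{Introduction}

The real models of a smooth complex projective curve correspond to the orientation reversing involutions $\sigma$ of the associated Riemann surface $S$, and the real points of a model form the set $\fix(\sigma)$. One calls $S$ \textit{real} when it has a model with real points. In genus $g\geq2$ such involutions are isometries of the hyperbolic metric, so one can try to recognize them from the closed geodesics of $S$. This article is about how little needs to be measured.

The starting point is a theorem of Costa and Parlier \cite[Theorem 3.2]{CP}. It states that $S$ is real if and only if there are a partition $\PP$ (the geodesics of a pants decomposition) and a set $\BB$ of disjoint simple closed geodesics such that each geodesic of $\PP$ meets $\BB$ at least twice and all the intersections are perpendicular. This asks for $6g-6$ right angles, whereas real surfaces have codimension $3g-3$ in the Teichm\"uller space $\T_g$. Moreover, $\BB$ has to be the whole fixed point set, which may have $g+1$ components, and involutions without fixed points are not covered.

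Our main result is Theorem \ref{thm:main}. Suppose that $\BB$ meets each geodesic of $\PP$ once or twice, and that there is no geodesic of $\PP$ on which the angles are all acute or all obtuse. Then all the angles are right, and $\BB$ is fixed pointwise by an orientation reversing involution. Conversely, such a partition exists for any non-empty set $\BB$ of components of $\fix(\sigma)$. In particular, \textit{$S$ is real if and only if a single simple closed geodesic meets each geodesic of a partition at most twice, and at least once perpendicularly}. The theorem of Costa and Parlier is a special case. Their argument identifies $\BB$ in each pair of pants separately. Under our hypothesis an arc of $\BB$ need not be perpendicular at either end, and the proof is global: we add up an inequality over all the arcs, with signs chosen so that the twists cancel.

In Section \ref{sec:all} we remove the assumption that $\sigma$ has fixed points. Write $T$ for the Dehn twist along a simple closed geodesic $\beta$. We show that \textit{$S$ has an orientation reversing involution if and only if, for some $\beta$ meeting each geodesic of a partition once or twice, either $T$ or $T^2$ preserves the lengths of all the geodesics of the partition}. Involutions without fixed points correspond to the case of $T$ with exactly two crossings on each geodesic.

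Orientation preserving involutions have been characterized through simple closed geodesics by Maskit \cite{Ma}, Schmutz Schaller \cite{Sc1,Sc2} and Gallo \cite{Ga}, and symmetric hyperelliptic surfaces through fundamental polygons by Etayo and Mart\'{\i}nez \cite{EM}. Buser and Sepp\"al\"a \cite{BS} study partitions whose geodesics are permuted by an orientation reversing involution. The hypersurfaces of $\T_g$ on which two simple closed geodesics have equal length were studied by McShane and Parlier \cite{MP}. We use the work of Kerckhoff \cite{Ke} and Wolpert \cite{Wo} on twists. The case of Theorem \ref{thm:main} in which the cosines of the angles add up to zero on each geodesic of $\PP$ could also be deduced from the convexity of length under twists, but that argument does not apply when only one angle, or only the signs of the cosines, are known.

Section \ref{sec:sharp} shows that the results are sharp in three respects. For $g\geq 3$, the angle criterion fails for \textit{every} pair $(\BB,\PP)$ with three or more crossings on some geodesic of $\PP$. Fewer than $3g-3$ right angles along the fixed geodesics never suffice, whichever closed geodesics are used to form them. Lastly, for $g\geq3$, almost every surface with an orientation reversing involution without fixed points has no perpendicular closed geodesics at all, which explains why Section \ref{sec:all} uses lengths. This is a non-orientable counterpart of a theorem of Basmajian and Wolpert \cite{BW} on the variation of angles.

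\section{Preliminaries}

Throughout, $S$ is a closed oriented hyperbolic surface of genus $g\geq2$, and involutions are isometries. We write $\ell(\gamma)$ for the length of the closed geodesic in the class of $\gamma$. A \textit{multigeodesic} is a non-empty set of disjoint simple closed geodesics, identified with its union. The fixed point set of an orientation reversing involution is empty or a multigeodesic, whose components are called \textit{ovals}. A \textit{partition} is a multigeodesic with $3g-3$ components. It cuts $S$ into $Y$-pieces. We regard the three boundary geodesics of a $Y$-piece as distinct, even if two of them are pasted together in $S$. The endpoints of arcs may glide on the boundary during homotopies.

The following facts are standard (see \cite[Chapters 2 and 3]{Bu}). Formula \eqref{eq:loop} comes from the two right-angled pentagons into which a loop cuts each hexagon of the $Y$-piece.

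\begin{proposition}\label{prop:Y}
Let $\Y$ be a $Y$-piece with boundary geodesics $\gamma,\alpha,\alpha'$. There are six homotopy classes of essential simple arcs in $\Y$, and each contains a unique geodesic arc perpendicular to the boundary. Three of these arcs, the \emph{seams}, join distinct boundary geodesics. They form the fixed point set of an orientation reversing involution of $\Y$, and their two feet on each boundary geodesic are diametrically opposite. The other three, the \emph{loops}, join a boundary geodesic to itself. The loop at $\gamma$ cuts $\Y$ into two annuli. Its feet lie at distance $x$ on either side of the foot of the seam going to $\alpha$, where
\begin{equation}\label{eq:loop}
\frac{\sinh x}{\sinh(\ell(\gamma)/2-x)}=\frac{\cosh(\ell(\alpha)/2)}{\cosh(\ell(\alpha')/2)}.
\end{equation}
\end{proposition}

We also use the fact that a compact hyperbolic surface with non-empty geodesic boundary, orientable or not, can be cut into right-angled hexagons along disjoint simple arcs perpendicular to the boundary (see for instance \cite[Section 3]{CP}).

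\begin{definition}
A partition $\PP$ is \textit{adapted} to a multigeodesic $\BB$ if each geodesic of $\PP$ meets $\BB$ in one or two points.
\end{definition}

If $\BB$ crosses every geodesic of $\PP$, then $\PP$ cuts $\BB$ into essential simple arcs. The next lemma describes them.

\begin{lemma}\label{lem:arcs}
Suppose that $\BB$ crosses every geodesic of $\PP$. Let $m_1,m_2,m_3$ be the numbers of endpoints of the arcs of $\BB$ on the boundary geodesics $\gamma_1,\gamma_2,\gamma_3$ of a $Y$-piece $\Y$.
\begin{enumerate}
\item The union of $\partial\Y$ and the arcs is connected.
\item If all $m_i\leq2$, the arcs are homotopic to distinct seams.
\item If no two arcs are homotopic and $m_1\geq3$, then $(m_1,m_2,m_3)=(4,1,1)$, and the arcs are homotopic to the loop and the two seams at $\gamma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some arc joins $\gamma_i$ to itself. It cuts $\Y$ into two annuli, so every arc leaving one of the other two boundary geodesics ends on $\gamma_i$. Both kinds of arcs occur, hence $m_i\geq4$, and the three statements hold. If there is no such arc, then each $\gamma_i$ is joined to another boundary geodesic, which gives (1). For $\{i,j,k\}=\{1,2,3\}$, the number of arcs from $\gamma_i$ to $\gamma_j$ is then $(m_i+m_j-m_k)/2$. Under the hypothesis of (2) this integer is at most $3/2$. The hypothesis of (3) cannot hold in this case.
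\end{proof}

At a point $p$ where $\BB$ crosses a closed geodesic $\gamma$, we denote by $\theta_p\in(0,\pi)$ the angle from $\BB$ to $\gamma$, measured counterclockwise. It does not depend on orientations of the geodesics. A crossing corresponds to a pair of axes with linked endpoints in the universal cover. It can therefore be followed over all of $\T_g$, and $\theta_p$ is a real analytic function there.

For a simple closed geodesic $\beta$, let $S_s$ be the marked surface obtained from $S$ by a left twist of length $s\in\R$ along $\beta$. We choose the direction of the Dehn twist $T$ along $\beta$ so that the length of a curve $\gamma$ on $S_{\ell(\beta)}$ is the length of $T\gamma$ on $S$.

\begin{proposition}\label{prop:twist}
Let $\gamma$ be a simple closed geodesic crossing $\beta$.
\begin{enumerate}
\item The derivative in $s$ of the length of $\gamma$ on $S_s$ is $\pm\sum_{p\in\beta\cap\gamma}\cos\theta_p$, where the sign depends only on conventions.
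\item If $\delta$ is a simple closed geodesic disjoint from $\beta$, each angle between $\gamma$ and $\delta$ is strictly monotone in $s$.
\end{enumerate}
\end{proposition}

The first statement is the cosine formula of \cite{Wo,Ke}. The second follows from Kerckhoff's argument for the monotonicity of angles \cite[Section 3]{Ke}. Take crossing lifts of $\gamma$ and $\delta$, and keep fixed the component of the complement of the lifts of $\beta$ which contains the lift of $\delta$. Both endpoints of the lift of $\gamma$ lie beyond lifts of $\beta$, so the twist moves both strictly to the left as seen from that component. As they lie on opposite sides of the lift of $\delta$, the angle changes strictly monotonically.

Finally, the Fenchel--Nielsen twist parameters $t_\gamma\in\R$ of a partition are normalized as in \cite{CP}. A full twist along $\gamma$ adds $1$ to $t_\gamma$, and the feet of the seams on the two sides of $\gamma$ match exactly when $t_\gamma\in\frac12\Z$.

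\section{Involutions with fixed points}

Let $a$ be a geodesic arc in a $Y$-piece $\Y$, homotopic to a seam. The \textit{displacement} of an endpoint $p$ of $a$ is the signed distance $w_p\in\R$ travelled by that endpoint during a homotopy from the seam to $a$. Here $\partial\Y$ is oriented with $\Y$ on its left. As above, $\theta_p$ is the counterclockwise angle from $a$ to $\partial\Y$.

\begin{lemma}\label{lem:sign}
Let $p,q$ be the endpoints of $a$, and let $\varepsilon_p,\varepsilon_q\in\{1,-1\}$ satisfy $\varepsilon_p\cos\theta_p\geq0$ and $\varepsilon_q\cos\theta_q\geq0$. Then
\[
\varepsilon_pw_p+\varepsilon_qw_q\geq0,
\]
with equality only if $a$ is the seam.
\end{lemma}

\begin{proof}
Let $d$ be the length of $a$ and $b>0$ that of the seam. In the universal cover, positive displacements at the two ends lie on opposite sides of the seam. The distance formula in Fermi coordinates therefore reads
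\[
\cosh d=\cosh b\cosh w_p\cosh w_q+\sinh w_p\sinh w_q .
\]
The first variation of length gives $\partial d/\partial w_p=\cos\theta_p$, so
\[
\sinh d\,\cos\theta_p=\cosh b\sinh w_p\cosh w_q+\cosh w_p\sinh w_q,
\]
and likewise with $p$ and $q$ exchanged. Adding these with signs, we obtain
\[
\sinh d\,(\varepsilon_p\cos\theta_p+\varepsilon_q\cos\theta_q)
=(\cosh b+\varepsilon_p\varepsilon_q)\sinh(\varepsilon_pw_p+\varepsilon_qw_q).
\]
The inequality follows because $\cosh b>1$. In case of equality both cosines vanish, so $a$ is the unique perpendicular arc in its class.
\end{proof}

The second lemma provides partitions adapted to any chosen set of ovals.

\begin{lemma}\label{lem:exist}
Let $\sigma$ be an orientation reversing involution and let $\BB\subset\fix(\sigma)$ be a multigeodesic. There is a partition adapted to $\BB$ each of whose geodesics is invariant under $\sigma$.
\end{lemma}

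\begin{proof}
The quotient $X=S/\sigma$ is a connected hyperbolic surface with geodesic boundary $\fix(\sigma)$. Among its decompositions into right-angled hexagons, choose one with the largest number of arcs touching $\BB$. We claim that all its arcs touch $\BB$.

Suppose not. If every hexagon with a side on $\BB$ had all three of its arcs touching $\BB$, then its neighbors would also have a side on $\BB$, and by connectedness all arcs would touch $\BB$. So there is a hexagon $H$ with a side on $\BB$ and with an arc $e$ disjoint from $\BB$. The arc $e$ is opposite that side. The other two arcs of $H$ touch $\BB$, so the hexagon $H'$ across $e$ is different from $H$. Pasting $H$ and $H'$ along $e$ gives a right-angled octagon. Replace $e$ by the common perpendicular of the sides of $H$ and $H'$ opposite $e$. This is a hexagon decomposition with one more arc touching $\BB$, a contradiction.

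The preimage in $S$ of an arc is an invariant simple closed geodesic meeting $\fix(\sigma)$ in two points, at least one of which is on $\BB$. The preimage of a hexagon is a $Y$-piece. These geodesics thus form the required partition.
\end{proof}

With these two lemmas we obtain the characterization.

\begin{theorem}\label{thm:main}
Let $\BB$ be a multigeodesic on $S$ and let $\PP$ be a partition adapted to $\BB$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an orientation reversing involution $\sigma$ with $\BB\subset\fix(\sigma)$ and $\sigma(\gamma)=\gamma$ for all $\gamma\in\PP$.
\item[(b)] Each geodesic of $\PP$ meets $\BB$ perpendicularly at least once.
\item[(c)] There is no geodesic of $\PP$ on which the angles $\theta_p$ are all acute or all obtuse.
\end{enumerate}
When they hold, all the angles are right, and $\fix(\sigma)=\BB$ if and only if each geodesic of $\PP$ meets $\BB$ twice. A multigeodesic is fixed pointwise by an orientation reversing involution if and only if it has an adapted partition with these properties.
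\end{theorem}

\begin{proof}
Assume (a). Near a point of $\BB\cap\gamma$, the map $\sigma$ is the reflection in $\BB$, and it preserves $\gamma$. Hence all the angles are right, which gives (b). Also, $\sigma$ acts on each $\gamma\in\PP$ as a reflection, with exactly two fixed points. No oval belongs to $\PP$, so every oval crosses $\PP$, and the statement about $\fix(\sigma)$ follows. Clearly (b) implies (c). In view of Lemma \ref{lem:exist}, it remains to prove that (c) implies (a).

By Lemma \ref{lem:arcs}, the arcs of $\BB$ in each $Y$-piece are homotopic to distinct seams. Two ends of arcs meet at each $p\in\BB\cap\PP$. Let $w_p$ and $w'_p$ be their displacements, and set
\[
v_p=w_p+w'_p .
\]

We first show that $v_p=v_q$ if $p$ and $q$ are two points of $\BB$ on the same $\gamma\in\PP$. Let $w_p,w_q$ refer to one side of $\gamma$, lying in the $Y$-piece $\Y$, and orient $\gamma$ with this side on its left. Let $L\in(0,\ell(\gamma))$ be the length of the path along $\gamma$ from $p$ to $q$. In the universal cover of $\Y$, identify a lift of $\gamma$ with $\R$ so that $0$, $L$ and $\ell(\gamma)$ lie above $p$, $q$ and $p$. The lifted arcs leaving these three points are disjoint and end on three distinct boundary lines. The lifted seams going to the same lines are also disjoint, so their feet come in the same order:
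\[
-w_p<L-w_q<\ell(\gamma)-w_p .
\]
The feet of the two seams are diametrically opposite on $\gamma$, hence $L-w_q+w_p=\ell(\gamma)/2$. On the other side of $\gamma$ the orientation is reversed and the same path runs from $q$ to $p$, so $L-w'_p+w'_q=\ell(\gamma)/2$. Subtracting gives $v_p=v_q$.

Next we choose a sign $\varepsilon_p$ at each crossing, with $\varepsilon_p\cos\theta_p\geq0$. If $\gamma$ carries two crossings $p,q$, then (c) allows us to take $\varepsilon_q=-\varepsilon_p$, and so $\varepsilon_pv_p+\varepsilon_qv_q=0$. If $\gamma$ carries only one crossing $p$, then $\cos\theta_p=0$ by (c). Both signs are then allowed, and we take one with $\varepsilon_pv_p\leq0$. Altogether,
\[
\sum_{p\in\BB\cap\PP}\varepsilon_p(w_p+w'_p)\leq0 .
\]
Group the terms of this sum by arcs. By Lemma \ref{lem:sign} each arc contributes a non-negative amount. All the contributions are therefore zero, and every arc of $\BB$ is a seam.

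Each $\gamma\in\PP$ now contains a point which is the foot of a seam on both sides. The involutions of Proposition \ref{prop:Y} on the two sides both restrict to the reflection of $\gamma$ in that point. Hence the involutions of the $Y$-pieces fit together into an orientation reversing involution of $S$, which preserves each $\gamma\in\PP$ and fixes $\BB$ pointwise.
\end{proof}

Taking for $\BB$ a single oval gives the statement announced in the introduction.

\begin{corollary}\label{cor:one}
The surface $S$ is real if and only if some simple closed geodesic meets each geodesic of some partition at most twice, and at least once perpendicularly.
\end{corollary}

\begin{remark}
To recover \cite[Theorem 3.2]{CP}, suppose that $\BB$ meets each geodesic of $\PP$ at least twice, always perpendicularly. Distinct perpendicular arcs are not homotopic, so $\PP$ is adapted to $\BB$ by Lemma \ref{lem:arcs}(3), and (b) holds. For the converse take $\BB=\fix(\sigma)$.
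\end{remark}

\section{Involutions with or without fixed points}\label{sec:all}

Fix a simple closed geodesic $\beta$, with Dehn twist $T$ and twisted surfaces $S_s$. The following lemma turns an equality of lengths on $S$ into a condition on the angles of another surface.

\begin{lemma}\label{lem:even}
Let $\gamma$ be a simple closed geodesic meeting $\beta$ once or twice, and let $f(s)$ be its length on $S_s$. If $s_1\neq s_2$, then $f(s_1)=f(s_2)$ if and only if $f'(\frac{s_1+s_2}2)=0$.
\end{lemma}

\begin{proof}
Let $n\in\{1,2\}$ be the number of crossings, and let $M\in\mathrm{SL}_2(\R)$ represent $\gamma$ on $S$. On $S_s$ it is represented by $E_1(s)\cdots E_n(s)M$, where the $E_j(s)$ are translations of length $s$ along the lifts of $\beta$ crossed by one period of the axis of $M$. The entries of $E_j(s)$ are linear combinations of $e^{s/2}$ and $e^{-s/2}$. Taking traces, we find constants $a,b,c$ with
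\[
2\cosh(f(s)/2)=ae^{ns/2}+b+ce^{-ns/2}.
\]
The curves $T^j\gamma$, $j\in\Z$, are distinct, so $f$ is unbounded in both directions and $a,c>0$. The right-hand side thus equals $b+2\sqrt{ac}\,\cosh(n(s-s_0)/2)$ for some $s_0$. Both conditions of the lemma say that $s_1+s_2=2s_0$.
\end{proof}

\begin{theorem}\label{thm:all}
For $k\in\{1,2\}$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is an orientation reversing involution $\sigma$ of $S$ which preserves $\beta$ and acts on it as the rotation by $k\ell(\beta)/2$.
\item[(b)] There is a partition $\PP$ adapted to $\beta$ with $\ell(T^k\gamma)=\ell(\gamma)$ for all $\gamma\in\PP$.
\end{enumerate}
For $k=1$, one can take $\sigma$ without fixed points if and only if one can take $\PP$ with each of its geodesics meeting $\beta$ twice.
\end{theorem}

\begin{proof}
Put $h=k\ell(\beta)/2$. Cutting $S$ or $S_h$ along $\beta$ gives the same surface. Parametrize its two boundary geodesics by points $x^-$ and $x^+$, with $x\in\R/\ell(\beta)\Z$, so that $S$ is obtained by pasting $x^-$ to $x^+$, and $S_h$ by pasting $x^-$ to $(x+h)^+$.

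An involution $\sigma$ as in (a) exchanges the sides of $\beta$. It is thus the same thing as an orientation reversing involution of the cut surface sending $x^\pm$ to $(x+h)^\mp$. Since $2h\in\ell(\beta)\Z$, this is also the same thing as an orientation reversing involution $\sigma'$ of $S_h$ fixing $\beta$ pointwise. For $k=1$ we have $\fix(\sigma)=\fix(\sigma')\setminus\beta$.

Now let $\PP$ be any partition adapted to $\beta$, a property which does not depend on the metric. The equality $\ell(T^k\gamma)=\ell(\gamma)$ says that $\gamma$ has the same length on $S_{2h}$ as on $S_0$. By Lemma \ref{lem:even} and Proposition \ref{prop:twist}(1), it is equivalent to
\begin{equation}\label{eq:sum}
\sum_{p\in\beta\cap\gamma}\cos\theta_p=0\quad\text{on }S_h .
\end{equation}
If (b) holds, then \eqref{eq:sum} gives condition (c) of Theorem \ref{thm:main} on $S_h$. So $\sigma'$ exists, and hence so does $\sigma$. If (a) holds, then Lemma \ref{lem:exist} applied to $\sigma'$ gives an adapted partition which is perpendicular to $\beta$ on $S_h$, and \eqref{eq:sum} holds for it. In both cases, by Theorem \ref{thm:main}, $\fix(\sigma')=\beta$ exactly when each geodesic of $\PP$ meets $\beta$ twice.
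\end{proof}

\begin{corollary}\label{cor:all}
The surface $S$ admits an orientation reversing involution if and only if there are a simple closed geodesic $\beta$, a partition $\PP$ adapted to $\beta$ and $k\in\{1,2\}$ such that
\[
\ell(T^k\gamma)=\ell(\gamma)\quad\text{for all }\gamma\in\PP .
\]
It admits one with fixed points if and only if this can be achieved with $k=2$. It admits one without fixed points if and only if this can be achieved with $k=1$ and with $\beta$ meeting each geodesic of $\PP$ twice.
\end{corollary}

\begin{proof}
We only need to find $\beta$ when $\sigma$ is given. If $\sigma$ has fixed points, take an oval and $k=2$. Otherwise $S/\sigma$ is a closed non-orientable surface, and it contains a one-sided simple closed geodesic. Its preimage is a simple closed geodesic $\beta$ on which $\sigma$ is the rotation by $\ell(\beta)/2$.
\end{proof}

\begin{remark}\label{rem:swap}
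The involution $\sigma$ exchanges $\gamma$ and $T^k\gamma$ for every $\gamma\in\PP$. Indeed, identify $S$ and $S_h$ by a map which shears a collar of $\beta$ by $h$. Then $\sigma$ and $\sigma'$ differ by a shear of $2h$ in the collar, so $\sigma(\gamma)=T^{\pm k}\gamma$. By Lemma \ref{lem:even}, only $T^k\gamma$ has the same length as $\gamma$.
\end{remark}

\section{Sharpness of the geometric characterizations}\label{sec:sharp}

We begin with the number of crossings. If $\BB$ does not cross some $\gamma\in\PP$, a twist along $\gamma$ changes none of the angles, so they cannot determine $t_\gamma$. The next proposition deals with all the other pairs $(\BB,\PP)$ which Theorem \ref{thm:main} leaves out.

\begin{proposition}\label{prop:three}
Let $g\geq3$. Suppose that $\BB$ crosses every geodesic of $\PP$, and one of them at least three times. Then there is a surface in $\T_g$ without any orientation reversing isometry on which $\BB$ meets each geodesic of $\PP$ perpendicularly at least once.
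\end{proposition}

\begin{proof}
We first estimate the angles when the geodesics of $\PP$ are short. Let $p\in\BB\cap\gamma$ with $\gamma\in\PP$. Take lifts $B$ and $C$ of $\BB$ and $\gamma$ crossing above $p$, and let $C',C''$ be the lifts of geodesics of $\PP$ crossed by $B$ just before and just after $C$. Let $\ell(\gamma)F_p$ be the signed distance between the orthogonal projections to $C$ of the two endpoints of $B$. The function $F_p$ is continuous on $\T_g$, and it vanishes exactly when $\theta_p=\pi/2$.

With a suitable choice of sign, the corresponding signed distance between the feet of the perpendiculars from $C$ to $C'$ and $C''$ is $\ell(\gamma)(t_\gamma-\kappa_p)$, where $\kappa_p$ is a continuous function of the lengths of $\PP$ alone. These perpendiculars cover seams or loops. In \eqref{eq:loop}, $x/\ell(\gamma)\to1/4$ as the three lengths tend to $0$. Hence $\kappa_p$ tends to a limit $c_p\in\frac14\Z$ as all the lengths of $\PP$ tend to $0$.

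The half-plane beyond $C'$ projects to an interval centered at the foot of the perpendicular, whose radius $r$ satisfies $\sinh r\,\sinh d(C,C')=1$. By the collar theorem \cite[Theorem 4.1.1]{Bu}, the geodesics $\delta\in\PP$ have disjoint embedded collars of half-widths $\operatorname{arcsinh}(1/\sinh(\ell(\delta)/2))$. If all of them are shorter than $\eta$, it follows that $\sinh r\leq\sinh(\ell(\gamma)/2)\sinh(\eta/2)$. The same holds for $C''$. So for $\eta$ small enough and for all values of the twists,
\begin{equation}\label{eq:F}
|F_p-(t_\gamma-c_p)|\leq\tfrac1{10}\quad\text{for all }\gamma\in\PP\text{ and }p\in\BB\cap\gamma .
\end{equation}
We may also assume that no simple closed geodesic outside $\PP$ is shorter than $\eta$. Fix lengths $\ell(\gamma)<\eta$ such that the numbers $\lambda_\gamma=\log\cosh(\ell(\gamma)/2)$, $\gamma\in\PP$, are linearly independent over $\Q$. From now on only the twists vary.

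Suppose that such a surface has an orientation reversing isometry. The lengths are distinct, so it preserves each $\gamma\in\PP$ and permutes the seams. Identify $\gamma$ with $\R/\Z$ so that the feet of the seams on its two sides are $\{0,\frac12\}$ and $\{t_\gamma,t_\gamma+\frac12\}$. The isometry acts on $\gamma$ either as a reflection preserving both pairs or as a rotation exchanging them. In both cases $t_\gamma\in\frac14\Z$.

Now assume that the proposition is false. Select a point $p(\gamma)\in\BB\cap\gamma$ on each $\gamma\in\PP$. By \eqref{eq:F} and Brouwer's theorem, the map $(t_\gamma)\mapsto(t_\gamma-F_{p(\gamma)})$ has a fixed point, and there $|t_\gamma-c_{p(\gamma)}|\leq\frac1{10}$. All the selected angles are right on this surface. By assumption it has an orientation reversing isometry, and so $t_\gamma=c_{p(\gamma)}$ for all $\gamma$. Thus, \textit{for every selection, the selected angles are right on the surface with twists $c_{p(\gamma)}$}.

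Let $p,q\in\BB\cap\gamma$. By Lemma \ref{lem:arcs}(1), some arc of $\BB$ joins $\gamma$ to a point $u$ of another geodesic of $\PP$. Take two selections which contain $u$ and differ only in that one contains $p$ and the other $q$. The two surfaces differ only in the parameter $t_\gamma$, and $\theta_u=\pi/2$ on both. Proposition \ref{prop:twist}(2) gives $c_p=c_q$. All the selections therefore give the same surface, and on it all the angles between $\BB$ and $\PP$ are right.

In particular no two arcs of $\BB$ are homotopic. Let $\gamma$ be crossed at least three times. By Lemma \ref{lem:arcs}(3), it bounds two distinct $Y$-pieces $(\gamma,\alpha,\alpha')$ and $(\gamma,\delta,\delta')$, and in each of them $\BB$ consists of the loop and the two seams at $\gamma$. The four crossings cut $\gamma$ into paths of lengths $x$, $x$, $\ell(\gamma)/2-x$, $\ell(\gamma)/2-x$. Applying \eqref{eq:loop} on both sides gives
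\[
\lambda_\alpha-\lambda_{\alpha'}=\pm(\lambda_\delta-\lambda_{\delta'}).
\]
By linear independence, either $\alpha=\alpha'$ and $\delta=\delta'$, or $\{\alpha,\alpha'\}=\{\delta,\delta'\}$. In both cases the two $Y$-pieces form a closed surface, so $g=2$, a contradiction.
\end{proof}

We turn to the number of conditions. An orientation reversing involution $\sigma$ of $S$ induces an antiholomorphic involution $\sigma^*$ of $\T_g$ fixing $S$. Call a function $f$ on $\T_g$ \textit{odd} if $f\circ\sigma^*=-f$. If an oval meets any closed geodesic perpendicularly at $p$, then $\cos\theta_p$ is odd, because a lift of $\sigma$ preserves the two crossing axes and reverses the orientation. By Remark \ref{rem:swap}, the differences $\ell(T^k\gamma)-\ell(\gamma)$ of Theorem \ref{thm:all} are odd too. The following proposition shows that $3g-3$ conditions of these kinds are always needed.

\begin{proposition}\label{prop:number}
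Let $f_1,\dots,f_n$ be continuous odd functions with $n<3g-3$. They have common zeros arbitrarily close to $S$ which admit no orientation reversing involution.
\end{proposition}

\begin{proof}
Choose smooth coordinates $(x,y)\in\R^{3g-3}\times\R^{3g-3}$ centered at $S$ in which $\sigma^*(x,y)=(x,-y)$. By the Borsuk--Ulam theorem, for all small $x$ and all small $\rho>0$ there is a common zero $(x,y)$ with $|y|^2=\rho$. So the map $(x,y)\mapsto(x,|y|^2)$ sends the common zeros in any neighborhood of $S$ onto a subset of $\R^{3g-2}$ with non-empty interior. The surfaces with an orientation reversing involution form a countable union of submanifolds of dimension $3g-3$, and their image has measure zero.
\end{proof}

Lastly, we show that right angles cannot replace the lengths in Corollary \ref{cor:all}. Basmajian and Wolpert \cite{BW} proved that the angle between closed geodesics is not constant under deformations of the surface. We need to vary it while keeping the involution.

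\begin{proposition}\label{prop:noright}
Let $g\geq3$, let $\sigma$ be an orientation reversing involution without fixed points, and let $N=S/\sigma$. Outside a countable union of proper analytic subsets of the Teichm\"uller space of $N$, no closed geodesic of $S$ meets another one, or itself, at a right angle.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be axes of elements of $\pi_1(N)$ crossing at a point $o$. There are countably many such pairs, and their angles are analytic functions. It thus suffices to show that $A$ and $B$ are not perpendicular for all hyperbolic structures on $N$.

We claim that some lift $D$ of a simple closed geodesic of $N$ crosses both $A$ and $B$. The surface $N$ is a sphere with $g+1\geq4$ crosscaps. It therefore has infinitely many separating simple closed geodesics with at least two crosscaps on each side. Choose one, $c$, which is covered by neither $A$ nor $B$, and orient it. If $o$ lies on a lift of $c$, the claim holds. Otherwise $o$ is interior to a lift $\tilde Z$ of one side $Z$ of $c$.

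Cut $Z$ into right-angled hexagons, and spin the arcs around $c$ in the manner of Thurston. That is, let $C^+$ be the forward endpoint of each boundary line $C$ of $\tilde Z$, and replace each lifted hexagon by the ideal triangle spanned by the points $C^+$ of its three boundary lines. These triangles tile the interior of $\tilde Z$. Distinct axes in a discrete group have no common endpoint, so $A$ and $B$ each cross two sides of a triangle containing $o$. Hence they cross a common side $C_1^+C_2^+$, which comes from a lift $\tilde e$ of a simple arc $e$ of $Z$.

Complete $e$ to a simple closed curve by an essential simple arc on the other side of $c$. The lift of this curve through $\tilde e$ crosses consecutive lifts $C_1',C_1,C_2,C_2'$ of $c$, and it crosses no lift twice. Let $h_i$ be the generator of the stabilizer of $C_i$ with attracting point $C_i^+$. After $j$ Dehn twists along $c$ in the appropriate direction, the endpoints of the lift lie beyond $h_1^jC_1'$ and $h_2^jC_2'$. They therefore converge to $C_1^+$ and $C_2^+$. For large $j$ the line $D$ joining them crosses $A$ and $B$, which proves the claim.

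Let $h$ generate the group of translations along $D$ in $\pi_1(N)$. The lines $h^jA$ shrink to the endpoints of $D$ as $j\to\pm\infty$, so only a finite number $m$ of them cross $B$. This number depends only on the cyclic order of the endpoints, and so it is the same for all hyperbolic structures.

Suppose that $A$ and $B$ are always perpendicular, and normalize them to be two fixed lines of the hyperbolic plane. The lines crossing both have their endpoints in opposite quadrants, so they form a relatively compact family. Hence there is $\eta>0$ such that every translation of length less than $\eta$ along such a line sends $A$ to a line crossing $B$. The geodesic covered by $D$ is simple, so we can choose a structure on $N$ in which it is as short as we like. When the translation length of $h$ is less than $\eta/m$, the $m+1$ lines $A,hA,\dots,h^mA$ all cross $B$, a contradiction.
\end{proof}

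On a surface as in Proposition \ref{prop:noright}, any finite list of true statements that given angles are acute, right or obtuse consists of strict inequalities. It remains true on an open subset of $\T_g$, and so it cannot imply the existence of an orientation reversing involution. The restriction $g\geq3$ is necessary. For $g=2$ the surface $N$ always has a reflection in a closed geodesic, and the simple closed geodesics which cross that geodesic do so perpendicularly \cite[Lemme 1.7]{Ge}.

\end{document}
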